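\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\OPT}{\textnormal{\textsc{Opt}}}
\newcommand{\MTF}{\textnormal{\textsc{Mtf}}}
\newcommand{\LAG}{\textnormal{\textsc{Lag}}}
\newcommand{\REF}{\textnormal{\textsc{Ref}}}
\newcommand{\alg}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Advice Complexity of the List Update Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much advice an online algorithm needs to serve a list of $\ell$ items optimally or almost optimally. For competitive ratio $1+\eps$, the answer is $\Theta(\log\min\{\ell,1/\eps\})$ bits per request. In particular, for every fixed $\eps>0$, a constant number of bits per request is enough on lists of all lengths. For an optimal solution we obtain the leading constant: $\log\ell-O(\log\log\ell)$ bits per request are required, so the oracle can do essentially nothing better than write down the input. The previous lower bound was a constant number of bits per request. We also show that a single bit of advice for the whole sequence gives competitive ratio $1.9$. Hence exactly one bit is needed to get below the deterministic bound of $2$.
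\end{abstract}

\section{Introduction}

In the list update problem, an algorithm keeps $\ell$ items in a linear list and serves a sequence $\sigma$ of $n$ requests, one at a time. Serving a request to the item in position $i$ costs $i$. The requested item may then be moved forward by any distance at no cost, which is called a \emph{free exchange}. At any time, two neighboring items may be swapped at cost $1$, which is called a \emph{paid exchange}. The set of items does not change.

Let $\OPT(\sigma)$ be the smallest cost of serving $\sigma$ from the given initial list. An online algorithm $\alg$ is \emph{$c$-competitive} if $\alg(\sigma)\le c\cdot\OPT(\sigma)+c_0$ for all $\sigma$, where $c_0$ may depend on $\ell$. For a randomized algorithm, $\alg(\sigma)$ is the expected cost. Move-To-Front (\MTF) satisfies $\MTF(\sigma)\le 2\,\OPT(\sigma)$~\cite{ST85}, and no deterministic algorithm has a ratio below $2-2/(\ell+1)$ (see~\cite{Irani91}). For randomized algorithms, the published bounds on long lists are $3/2$~\cite{Teia93} and $8/5$~\cite{ASW95}. Recent work has mostly concerned other cost and input models~\cite{ALS26,Basiak25,Coester26}.

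Advice complexity measures how much an online algorithm must know about the future to beat such bounds~\cite{BKKKM09,EFKR11}. We use the tape model of~\cite{BKKKM09}. An oracle sees $\sigma$ and writes a bit string, which the algorithm reads as it pleases. The measure is the number of bits read, and neither party is computationally restricted.

Boyar, Kamali, Larsen and L\'opez-Ortiz~\cite{BKLL17} brought this model to list update and asked two questions. The first is how much advice an optimal solution takes. They proved that $\OPT(\sigma)-n$ bits are enough, and that $\Omega(n)$ bits are needed for any ratio below $15/14$. The second is how much advice it takes to beat the ratio $2$. They achieved $5/3$ with two bits. For their one-bit algorithm, they placed the ratio between $1.75$ and $2$. Mikkelsen~\cite{Mik16} later showed that $o(n)$ bits are no more helpful than randomization, which replaces $15/14$ by $3/2$ on long lists.

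These results settle the first question only when $\ell$ is a constant. For long lists, they leave anything from $\Omega(1)$ bits per request up to the $\log\ell$ bits that spell out the request, both for optimality and for ratios close to $1$.\footnote{Logarithms are to base $2$, and $1/\eps=\infty$ when $\eps=0$.} To our knowledge this gap has not been narrowed. The closest results of the kind proved here concern other problems, namely bin packing and scheduling~\cite{RRS15} and reordering buffers~\cite{ARRS16}.

\subsection{Contribution}

Let $\beta(\ell,\eps)$ be the infimum of $\limsup_{n\to\infty} b(n)/n$ over all $(1+\eps)$-competitive algorithms for lists of length $\ell$, where $b(n)$ is the largest number of bits read on a sequence of length $n$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\eps\ge0$ and suppose that $L=\log\min\{\ell,1/\eps\}$ is at least $5$. Then
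\[
L-2\log L-20\ \le\ \beta(\ell,\eps)\ \le\ \log\min\{\ell,1/\eps^2\}+15 .
\]
The upper bound is attained by a deterministic algorithm with $c_0=0$. The lower bound holds for randomized algorithms as well.
\end{theorem}

The two bounds are within a factor $2+o(1)$ of each other as $L$ grows. For $\eps\le1/\ell$, and in particular for optimal algorithms, they are within a factor $1+o(1)$. The remaining case $L<5$ is covered, for $\eps<1/14$, by the $\Theta(n)$ bounds of~\cite{BKLL17}.

For the upper bound (Section~\ref{sec:upper}), the oracle cuts the input into blocks and reveals which requests each block contains, but not their order. The block length is proportional to the average cost of a request. At this length the order inside a block has little effect on the optimal cost, and omitting it removes the dependence on $\ell$ from the advice.

For the lower bound (Section~\ref{sec:lower}), we construct sequences in which almost every request must be anticipated. Two interleaved families of marker items constrain the position of each remaining item, one from the front and one from the back. The only position that satisfies both depends on the exact time of the item's next request.

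In Section~\ref{sec:onebit} we answer the second question of~\cite{BKLL17}. One bit, which selects either \MTF\ or a slowly reacting algorithm, gives ratio $1.9$.

\section{Near-optimal solution}\label{sec:upper}

We use the standard division of the cost among pairs of items~\cite{BM85}. The \emph{cost of a pair} is the number of requests to one of its items made while the other is in front of it, plus the number of paid exchanges between the two. The total cost of any algorithm is $n$ plus the sum of the costs of all pairs.

\begin{theorem}\label{thm:upper}
For every $0\le\eps\le1$, there is a deterministic online algorithm that serves every sequence $\sigma$ of length $n$ at cost at most $(1+\eps)\OPT(\sigma)$ and reads at most
\[
n\Bigl(\log\min\Bigl\{\frac{\OPT(\sigma)}{n},\frac1{\eps^2}\Bigr\}+15\Bigr)+O(\ell)
\]
bits of advice.
\end{theorem}

For $\eps=0$, this reduces the number of bits per request in the bound of~\cite{BKLL17} to its logarithm, up to an additive constant.

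Fix an integer $\Delta\ge1$ and cut a sequence into \emph{blocks} of $\Delta$ consecutive requests, of which the last may be shorter. Two sequences of equal length are \emph{$\Delta$-similar} if corresponding blocks are permutations of each other. The first lemma transfers a solution from a sequence to any similar one.

\begin{lemma}\label{lem:reorder}
Let $S$ be a solution of cost $C$ for a sequence $\tau$ of length $n$. There is a deterministic online algorithm that, given $\tau$, $S$ and $\Delta$, serves every sequence $\Delta$-similar to $\tau$ at cost at most $(\sqrt C+\sqrt{2n\Delta}\,)^2$.
\end{lemma}

\begin{proof}
The algorithm has the same list as $S$ at every block boundary. Consider block $j$, which has $d_j\le\Delta$ requests. Suppose that $S$ pays $C_j$ for it and changes its list from $P$ to $P'$.

Let $U$ be the set of items not requested in the block, and let $I$ be the number of pairs within $U$ that $P$ and $P'$ order differently. Call a requested item \emph{single} if it is requested once in the block and \emph{multiple} otherwise. For a requested item $x$, let $F_x$ and $F'_x$ be the sets of items of $U$ in front of $x$ in $P$ and in $P'$, respectively. The algorithm knows all of this before the block starts.

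We first bound $C_j$ from below. Each of the $I$ pairs costs at least $1$. Now take a requested item $x$ and an item $u\in U$.
\begin{itemize}
\item If $u\in F_x$, the pair costs at least $1$. Either $u$ is still in front at the first request to $x$, or the two were swapped by a paid exchange.
\item If $u\in F'_x\setminus F_x$, the pair costs at least $1$, because $u$ can pass $x$ only by a paid exchange.
\item If $x$ is multiple and $u\in F_x\cap F'_x$, the pair costs at least $2$. If $u$ stays in front throughout, two requests pay for it. Otherwise, the pair has cost at least $1$ by the time $x$ first passes $u$, and a paid exchange later brings $u$ back in front.
\end{itemize}
It follows that
\begin{equation}\label{eq:blocklower}
C_j\ \ge\ d_j+I+\sum_{x\text{ single}}\max\{|F_x|,|F'_x|\}+\sum_{x\text{ multiple}}\bigl(|F_x|+|F'_x|\bigr).
\end{equation}

The online algorithm serves the block as follows. It moves a multiple item to the front at its first request. It moves a single item $x$ forward, if necessary, until exactly $\min\{|F_x|,|F'_x|\}$ items of $U$ are in front of it. Let $G_x$ be the set of these items. After the last request, it changes the list to $P'$, using one paid exchange for each pair that is in the wrong order.

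The order within $U$ does not change until this last step, so the pairs within $U$ cost $I$. The pairs between a multiple item $x$ and $U$ cost $|F_x|+|F'_x|$. The pairs between a single item $x$ and $U$ cost
\[
|F_x|+|G_x\setminus F'_x|+|F'_x\setminus G_x|
=\max\{|F_x|,|F'_x|\}+2\,|G_x\setminus F'_x| .
\]
Every item of $G_x\setminus F'_x$ precedes every item of $F'_x\setminus G_x$ in $P$ and follows it in $P'$. The second set is at least as large as the first, so $|G_x\setminus F'_x|\le\sqrt I\le\sqrt{C_j}$. Finally, pairs of requested items cost at most $d_j^2$ in accesses and $d_j^2/2$ in exchanges.

By~\eqref{eq:blocklower}, the algorithm pays at most $C_j+2d_j\sqrt{C_j}+\frac32d_j^2$ for the block. We have $\sum_j d_j^2\le n\Delta$. By the Cauchy--Schwarz inequality, the total cost is therefore at most $C+2\sqrt{n\Delta C}+\frac32n\Delta$, which implies the lemma.
\end{proof}

Next we choose one sequence from each similarity class and bound the length of its description. As in move-to-front coding~\cite{BSTW86}, items are named by their positions in the list of \MTF. Call a sequence \emph{$\Delta$-canonical} if, in every block,
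\begin{itemize}
\item the requests to each item are consecutive, and
\item the items appear in the order in which they stand in the list that \MTF\ has at the start of the block when it serves this sequence.
\end{itemize}
Sorting the blocks from first to last turns any sequence into a $\Delta$-similar canonical one.

\begin{lemma}\label{lem:count}
Let $A\ge\Delta$. There are at most $(2e^2A/\Delta)^n e^{\Delta}$ sequences of length $n$ that are $\Delta$-canonical and on which \MTF\ pays at most $nA$.
\end{lemma}

\begin{proof}
Given the earlier blocks, a block of length $d$ is determined by two things. One is the set $Q$ of positions, at the start of the block, of its $k\le d$ distinct items. The other is a composition of $d$ into $k$ parts, which gives the multiplicities. Since the items are requested from front to back, \MTF\ pays at least $\sum_{i\in Q}i$ for the block.

Give the block the weight $\exp(-\sum_{i\in Q}i/A)$. For a fixed composition, the total weight of all choices of $Q$ is at most
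\[
\frac1{k!}\Bigl(\sum_{i\ge1}e^{-i/A}\Bigr)^k\le\frac{A^k}{k!}
=\Bigl(\frac A\Delta\Bigr)^k\frac{\Delta^k}{k!}\le\Bigl(\frac A\Delta\Bigr)^d e^\Delta .
\]
There are fewer than $2^d$ compositions. Give a sequence the product of the weights of its $\lceil n/\Delta\rceil$ blocks. All canonical sequences together then weigh at most $(2A/\Delta)^ne^{n+\Delta}$. Each sequence counted in the lemma weighs at least $e^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $a=\lfloor\OPT(\sigma)/n\rfloor$. Then $1\le a\le\ell$ and $an\le\OPT(\sigma)\le2an$. Put $\Delta=\max\{1,\lfloor\eps^2a/72\rfloor\}$, and let $\tau$ be the canonical sequence that is $\Delta$-similar to $\sigma$. The advice will identify $\Delta$ and $\tau$, and the algorithm computes an optimal solution for $\tau$.

If $\Delta=1$, then $\tau=\sigma$ and the algorithm follows this solution. Otherwise, it uses the algorithm of Lemma~\ref{lem:reorder}. In this case $\sqrt{2n\Delta}\le(\eps/6)\sqrt{\OPT(\sigma)}$. Applying the lemma to an optimal solution for $\sigma$ gives
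\[
\sqrt{\OPT(\tau)}\le(1+\eps/6)\sqrt{\OPT(\sigma)}.
\]
Applying it again, now to the optimal solution for $\tau$, bounds the cost of the algorithm by $(1+\eps/3)^2\OPT(\sigma)\le(1+\eps)\OPT(\sigma)$.

In both cases $\OPT(\tau)\le2\,\OPT(\sigma)$, so $\MTF(\tau)\le8an$. The oracle writes $n$ in a self-delimiting code, then $a$, and then the index of $\tau$ among the sequences of Lemma~\ref{lem:count} with $A=8a$. We have $A/\Delta\le1152\min\{a,\eps^{-2}\}$, $\Delta\le\ell$, and $\log(2e^2\cdot1152)<14.1$. So the number of bits is at most $n(\log\min\{a,\eps^{-2}\}+14.1)+O(\ell+\log n)$, which is within the stated bound.
\end{proof}

\section{A lower bound on the size of advice}\label{sec:lower}

The lower bounds of~\cite{BKLL17,Teia93} make the algorithm guess whether a request will be repeated, which is worth at most one bit. We make it guess when an item will be requested next.

\begin{theorem}\label{thm:lower}
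Let $\eps\ge0$ and $L=\log\min\{\ell,1/\eps\}\ge5$. For every $(1+\eps)$-competitive algorithm on $\ell$ items, deterministic or randomized, there are infinitely many $n$ such that the algorithm reads at least $(L-2\log L-20)n$ bits of advice on some sequence of length $n$.
\end{theorem}

We begin with an exact account of where an algorithm loses against the optimum of each pair. The three states below are the work function of the two-item problem, which is well known (see~\cite{AGS01,RW96}).

\begin{definition}\label{def:state}
At any time, either one item of a pair $\{u,v\}$ \emph{leads} or the pair is \emph{tied}. Initially, the item in front leads. A request to $u$ makes the pair tied if $v$ leads, and otherwise makes $u$ lead. Let $B(\sigma)$ be the number of times a lead turns into a tie, summed over all pairs.
\end{definition}

The states depend only on the request sequence. Note that two consecutive requests to an item make it lead in all of its pairs.

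For a given algorithm, call a pair \emph{inverted} if one item leads but stands behind the other. A \emph{step} is either a request together with its free exchange, or a paid exchange. The \emph{loss} of a step for a pair is its cost for the pair, minus its contribution to $B$, minus the change in the indicator that the pair is inverted. Table~\ref{tab:loss} lists all cases.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Step & $v$ leads & tied & $u$ leads\\
\hline
request to $u$, with $u$ in front of $v$ & 0 & 0 & 0\\
request to $u$, and $u$ stays behind $v$ & 0 & 0 & 1\\
request to $u$, and $u$ passes $v$ for free & 0 & 1 & 2\\
$u$ passes $v$ by a paid exchange & 0 & 1 & 2\\
\hline
\end{tabular}
\caption{The loss of a step for the pair $\{u,v\}$, according to the state before the step. Steps that are not of these forms, for $u$ or for $v$, have loss $0$.}
\label{tab:loss}
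\end{table}

Summing over all steps and pairs gives the following identity.

\begin{lemma}\label{lem:loss}
The cost of any algorithm on $\sigma$ equals $n+B(\sigma)$, plus its total loss, plus the number of pairs that are inverted at the end. In particular, $\OPT(\sigma)\ge n+B(\sigma)$.
\end{lemma}

Say that $u$ has \emph{priority} over $v$ at a given moment if some later request to $u$ is made while $u$ leads, and $v$ does not lead at any time from that moment until that request. Suppose that an algorithm has $v$ in front of $u$ at such a moment. It must either let $u$ pass $v$ while $v$ does not lead, or serve that request with $u$ behind $v$. By Table~\ref{tab:loss}, it loses at least $1$ on the pair in either case.

We now define the request sequences. Put
\[
K=\lceil L\rceil,\qquad q=\lfloor\ell/(4K)\rfloor,\qquad m=2qK .
\]
Since $\ell\ge2^L\ge4K$, we have $q\ge1$ and $q\ge\ell/(8K)$. Only the first $2m\le\ell$ items of the initial list are ever requested. We define a sequence together with an offline reference algorithm \REF\ that uses only free exchanges.

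A sequence consists of \emph{phases}. At the start of each phase, in every pair the item that is in front in the list of \REF\ leads. The first $m$ items of this list are the \emph{data items} of the phase. The next $m$ items are its \emph{markers}, and we divide them in a fixed way into $K$ \emph{stations} of $2q$ markers each. When a station is understood, we call its markers $w_1,y_1,w_2,y_2,\dots,w_q,y_q$.

For each $r=1,\dots,K$, choose a map $s_r$ from the data items to $\{1,\dots,q\}$ that takes each value exactly $2K$ times. All these maps, in all phases, are uniformly random and independent. We call $s_r(x)$ the \emph{slot} of $x$ in round $r$. Let $X_i$ be the sequence of data items with slot $i$, in the order of their names. The phase is
\[
\text{setup }1,\ \text{round }0,\ \text{setup }2,\ \text{round }1,\ \dots,\
\text{setup }K,\ \text{round }K-1,\ \text{round }K,\ \text{reset},
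\]
where the parts are as follows.
\begin{description}
\item[Setup $r$.] The markers of station $r$ are requested in the order
\[
y_q\,y_q\;w_q\,w_q\;\cdots\;y_1\,y_1\;w_1\,w_1 .
\]
\REF\ moves each marker to the front at its first request. Its list then begins with $w_1,y_1,\dots,w_q,y_q$.

\item[Round $0$.] Each data item is requested once, in the order of the list of \REF\ at the start of the phase.

\item[Round $r$, for $1\le r\le K$.] With the markers of station $r$ and the slots $s_r$, the requests are
\[
w_1\,w_1\;X_1\;y_1\;\;w_2\,w_2\;X_2\;y_2\;\cdots\;w_q\,w_q\;X_q\;y_q .
\]

\item[Reset.] Each of the $2m$ items is requested twice in a row, in the order in which the items stand in the list of \REF\ after round $K$. \REF\ moves each item to the front at its first request.
\end{description}

It remains to say what \REF\ does in the rounds. It never moves a marker during a round, and it moves nothing in round $K$. In round $r<K$, it moves each requested data item $x$ forward into station $r+1$. The item is placed between $w_s$ and $y_s$, where $s=s_{r+1}(x)$, and items with equal slots are kept in the order of their names.

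Thus, at the start of round $r\ge1$, the list of \REF\ begins with station $r+1$ (if $r<K$), followed by
\begin{equation}\label{eq:segment}
w_1,\;X_1,\;y_1,\;w_2,\;X_2,\;y_2,\;\dots,\;w_q,\;X_q,\;y_q .
\end{equation}
This is the order in which the round requests these items. After the reset, the item in front again leads in every pair.

A phase contains $(K+1)m$ requests to data items in the rounds, $3m/2$ requests to markers in the rounds, $2m$ requests in the setups, and $4m$ requests in the reset. Its length is therefore $(K+8.5)m$.

\begin{lemma}\label{lem:ref}
Every sequence $\sigma$ of complete phases satisfies $\OPT(\sigma)=n+B(\sigma)$.
\end{lemma}

\begin{proof}
No pair is inverted for \REF\ at the end of a phase. By Lemma~\ref{lem:loss}, it is enough to show that \REF\ has no loss. By Table~\ref{tab:loss}, a request to $u$ causes no loss, however far $u$ is moved, if every item in front of $u$ leads over $u$. We check that this holds at the first request to each item in each part of the phase.

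In a setup, $u$ has not been requested earlier in the phase. An item in front of $u$ either has led since the phase began, or passed $u$ in its own setup, where it was requested twice. In the reset, every item in front of $u$ has just been requested twice.

In round $0$, the items in front of $u$ are the markers of station $1$, which have just been requested twice, and the data items requested earlier in the round. The latter have led over $u$ since the phase began. After round $0$, all pairs of data items are tied. In each later round, the first request of such a pair gives a lead and the second restores the tie.

Now consider round $r\ge1$. At its start, a data item and a marker of station $r$ are tied, because the marker led after setup $r$ and the data item has been requested once since then. Of two markers of station $r$, the one that comes first in~\eqref{eq:segment} leads. By~\eqref{eq:segment}, an item in front of $u$ at its first request in the round is of one of two kinds. It may be a marker of station $r+1$, which leads because of its setup. Otherwise it has been requested earlier in the round. In that case it was tied with $u$ or led at the start of the round, so it leads now.

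The second of two consecutive requests remains. In a setup or reset, the item is then at the front. At the second request to $w_i$ in a round, $w_i$ is tied with every item in front of it and is not moved. Neither case causes a loss.
\end{proof}

\begin{lemma}\label{lem:priority}
Consider the moment just before the first request of a round $r\ge1$ is revealed. The following hold for the markers of station $r$ and every data item $x$ with slot $s=s_r(x)$.
\begin{enumerate}
\item[(a)] $w_i$ has priority over $x$ for all $i\le s$.
\item[(b)] $x$ has priority over $y_i$ for all $i\ge s$.
\item[(c)] $y_i$ has priority over $w_j$ for all $i<j$.
\end{enumerate}
In each case, the request that witnesses the priority lies in the same phase.
\end{lemma}

\begin{proof}
In (a), the pair is tied and its next two requests are $w_i\,w_i$.

In (b), the pair is tied and its next two requests are $x\,y_i$, after which it is tied again. The two requests after those are both to $x$. Indeed, $y_i$ is not requested again until the reset, and in the reset $x\,x$ comes before $y_i$, because \REF\ keeps $x$ in front of $y_i$. So $y_i$ does not lead in this period, and the second of these two requests is made while $x$ leads.

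In (c), $y_i$ leads after setup $r$, and the next request of the pair is to $y_i$.
\end{proof}

Conditions (a) and (b) alone could be met without any knowledge of the slots, by placing all $w_i$ before the data items and all $y_i$ after them. Condition (c) rules this out. The next lemma makes the argument quantitative.

For a list $P$, a data item $x$, a station and a slot $s$, define
\begin{align*}
V_P(x,s)={}&|\{i\le s: w_i\text{ is behind }x\}|+|\{i\ge s: y_i\text{ is in front of }x\}|\\
&+|\{i<s: y_i\text{ is behind }w_s\}| .
\end{align*}

\begin{lemma}\label{lem:guess}
For all $P$ and $x$ and all $0<\lambda\le1$, we have $\sum_{s=1}^q e^{-\lambda V_P(x,s)}\le6/\lambda$.
\end{lemma}

\begin{proof}
Divide the slots into three classes. The first contains the slots $s$ with $w_s$ behind $x$. The second contains the remaining slots with $y_s$ in front of $x$. The third contains all others.

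The $k$th smallest slot of the first class has $V_P\ge k$, by the first term. The $k$th largest slot of the second class has $V_P\ge k$, by the second term. If $i<s$ are both in the third class, then $y_i$ is behind $x$, and $x$ is behind $w_s$. So the $k$th smallest slot of that class has $V_P\ge k-1$, by the third term. The sum is therefore at most $3/(1-e^{-\lambda})\le6/\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\sigma$ be a random sequence of $p$ phases. Its length is $n=p(K+8.5)m$. Put $N=pKm$, so that $N\ge nK/(K+9)$. Let $\alg$ be $(1+\eps)$-competitive with additive constant $c_0$, and suppose that it reads at most $b$ bits on sequences of length $n$.

For each round $r\ge1$ of each phase, let $P$ be the list of $\alg$ at the moment considered in Lemma~\ref{lem:priority}. Let $V$ be the sum of $V_P(x,s_r(x))$ over all these rounds and all their data items, using station $r$ in round $r$.

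Every unit of $V$ comes from a pair in Lemma~\ref{lem:priority} that $P$ orders against its priority. A pair of type (a) or (b) is counted once. A pair $(y_i,w_j)$ of type (c) is counted once for each of the $2K$ data items with slot $j$. Each such pair contains a marker of station $r$, and it is considered in only one round of the phase. Each one causes a loss of at least $1$ within the phase. By Lemmas~\ref{lem:loss} and~\ref{lem:ref}, the cost of $\alg$ therefore exceeds $\OPT(\sigma)$ by at least $V/(2K)$. Since $\OPT(\sigma)\le\ell n$,
\begin{equation}\label{eq:EV}
\E[V]\le2K(\eps\ell n+c_0).
\end{equation}

Now fix the random bits of $\alg$, if it has any, and fix an advice string. The list $P$ before round $r$ is then determined by the earlier requests, and these are independent of $s_r$. The number of possible maps $s_r$ is $m!/((2K)!)^q\ge(q/e)^m$. Fix $0<\lambda\le1$. We bound the sum over these maps by the sum over all maps to $\{1,\dots,q\}$, and use Lemma~\ref{lem:guess}:
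\[
\E\Bigl[e^{-\lambda\sum_xV_P(x,s_r(x))}\Bigm|\text{earlier rounds}\Bigr]
\le\Bigl(\frac eq\Bigr)^m\prod_x\sum_{s=1}^qe^{-\lambda V_P(x,s)}
\le\Bigl(\frac{6e}{\lambda q}\Bigr)^m .
\]
Multiplying over all rounds gives $\E[e^{-\lambda V}]\le(6e/(\lambda q))^N$ for a fixed advice string.

The oracle chooses among $2^b$ strings. With the actual advice, the bound thus becomes $2^b(6e/(\lambda q))^N$, and it still holds after averaging over the random bits of $\alg$. By Jensen's inequality,
\[
b\ \ge\ N\log\frac{\lambda q}{6e}-\lambda\,\E[V]\log e .
\]
Choose $\lambda=\min\{1,1/(\eps\ell K)\}$. Then $\lambda q\ge2^L/(8K^2)$, and~\eqref{eq:EV} gives $\lambda\,\E[V]\le2n+2Kc_0$. Put $M=L-2\log K-\log(48e)$. Since $K\le1.2L$, we have $M\ge L-2\log L-7.6$. If $M\le0$, there is nothing to prove. Otherwise $0<M\le K$, so $NM\ge n(M-9)$, and
\[
b\ \ge\ n(M-9)-2.9n-3Kc_0\ \ge\ n(L-2\log L-19.5)-3Kc_0 .
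\]
This proves the theorem for all sufficiently large $p$.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:upper} and~\ref{thm:lower}, since $\OPT(\sigma)/n\le\ell$. We record its two ends.

\begin{corollary}\label{cor:ends}
An optimal solution requires $\log\ell-O(\log\log\ell)$ bits of advice per request, and $\log\ell$ bits per request are asymptotically sufficient. For large $b$, the best competitive ratio that $b$ bits per request guarantee on lists of all lengths lies between $1+\Omega(2^{-b}/b^2)$ and $1+O(2^{-b/2})$.
\end{corollary}

\section{An algorithm with one bit of advice}\label{sec:onebit}

\MTF\ comes close to its ratio of $2$ only if the leads in the pairs rarely change hands. We combine it with an algorithm that reacts slowly and does well in exactly that situation. The second algorithm, \LAG, sorts its list by critical requests in the sense of~\cite{AGS13}, and it updates them with a counter, as in~\cite{RWS94}.

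We prefix the input with fictitious requests: three consecutive requests to each item, going through the initial list from back to front. Every item has a \emph{critical request}, which is initially the first of its three fictitious ones. The second, fourth, sixth, \dots\ real request to an item is called an \emph{advance}. At an advance, the third most recent request to the item, counting the current one, becomes its critical request.

\LAG\ keeps the list sorted by the times of the critical requests, with the latest first. Only the requested item can move, and it moves forward, so \LAG\ uses only free exchanges. The \emph{age} of an item is the number of requests to it so far, starting with the critical one. The age is $3$ initially and after an advance, and it is $4$ otherwise.

The advice bit says which of \MTF\ and \LAG\ is cheaper on the input.

\begin{theorem}\label{thm:onebit}
For every sequence $\sigma$, we have $\min\{\MTF(\sigma),\LAG(\sigma)\}\le1.9\,\OPT(\sigma)+\ell^2/2$.
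\end{theorem}

In both algorithms, the order of two items depends only on the requests to those two. So we fix a pair and delete all other requests. Call a request a \emph{takeover} if it gives the lead to one item and the previous leader was the other. Cut the sequence of real requests just before each takeover, and call the pieces \emph{eras}.

Only one item takes or holds the lead during an era. Call it $x$, call the other item $y$, and let $k$ be the number of requests to $y$ in the era. Definition~\ref{def:state} gives the following facts, where fictitious requests count as predecessors.
\begin{itemize}
\item Every request to $y$ in the era is made while $x$ leads, so it directly follows a request to $x$. The era contributes exactly $k$ to $B(\sigma)$.
\item The request just before the era is to $x$.
\item Every era but the last ends with a request to $y$.
\end{itemize}
\MTF\ pays for a request exactly when it differs from the preceding one. Hence it pays $2k-1$ for an era that is not the last, and at most $2k$ for the last.

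\begin{lemma}\label{lem:lag}
\LAG\ pays at most $3k/2+4$ for an era that is not the last, and at most $3k/2+9/2$ for the last.
\end{lemma}

\begin{proof}
Call an advance of $x$ \emph{effective} if it is not the first request to $x$ in the era. After an effective advance, the critical request of $x$ is no earlier than the request just before the era. At most two requests to $y$ have followed it. Since $y$ has age at least $3$, the item $x$ is now in front.

The second or the third request to $x$ in the era is an effective advance, if the era is that long. So the requests to $x$ up to and including the first effective advance cost at most $3$. From then on, $y$ can be in front only because it has passed $x$ at one of its own advances.

For each such pass, consider the requests that follow it, up to and including the next advance of $x$, or up to the end of the era. Among these, the requests to $x$ cost $1$ each and the requests to $y$ cost nothing. Define the \emph{excess} of this advance of $y$ as the number of the former minus the number of the latter. Give all other advances of $y$ excess $0$. The cost of the era is then at most $3+k$ plus the total excess.

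If $x$ has age $4$ at an advance of $y$, the next request to $x$ is an advance, so the excess is at most $1$. If $x$ has age $3$, the excess is at most $2$, with equality only if the next two requests are both to $x$.

We claim that between any two advances of excess $2$ there is one of excess at most $0$. Let $t$ be an advance of $y$ with positive excess at which $x$ has age $3$, and suppose that the previous advance $t'$ of $y$ lies in the era. At $t$, the request $t'$ becomes critical and $y$ passes $x$. So the third most recent request to $x$ precedes $t'$. Requests to $y$ in the era are never consecutive, so the requests from $t'$ to $t$ must be exactly $y\,x\,y\,x\,y$. It follows that $x$ has age $3$ at $t'$ as well, and that $t'$ has excess at most $1$. If its excess is $1$, the same argument applies to $t'$. Going back from an advance of excess $2$, we therefore meet an excess of at most $0$ before we meet another excess of $2$. This proves the claim.

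An advance that is the last request of the era has excess $0$. If the era has $h$ other advances of $y$, the claim bounds the total excess by $h+1$. Every second request to $y$ is an advance, so $h\le(k+1)/2$. If the era ends with a request to $y$, then $h\le k/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onebit}]
By Lemma~\ref{lem:lag}, four times the cost of \MTF\ plus the cost of \LAG\ is at most $4(2k-1)+3k/2+4=9.5k$ for an era that is not the last. For the last era it is at most $9.5k+4.5$. Summing over all eras and pairs, and using Lemma~\ref{lem:loss}, we get
\[
4\,\MTF(\sigma)+\LAG(\sigma)\le5n+9.5\,B(\sigma)+4.5\binom\ell2
\le9.5\,\OPT(\sigma)+2.25\,\ell^2 .
\]
The smaller of the two costs is at most one fifth of this.
\end{proof}

\section{Concluding remarks}

Table~\ref{tab:summary} compares our bounds with the earlier ones. Advice that amounts to a copy of the input is essentially the shortest possible for an optimal solution. Once a relative error $\eps$ is allowed, a coarse copy with $O(\log(1/\eps))$ bits per request is enough, whatever the length of the list.

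\begin{table}[ht]
\centering
\small
\begin{tabular}{|l|c|c|}
\hline
Goal & Earlier bounds & This paper\\
\hline
optimal, bits per request & $\Omega(1)$ to $\log\ell$ & $(1-o(1))\log\ell$\\
ratio $1+\eps$ with $\eps\ge1/\ell$, bits per request & $\Omega(1)$ to $\log\ell$ & $(1-o(1))\log\frac1\eps$ to $2\log\frac1\eps+15$\\
ratio below $2$, bits in total & $1$ to $2$ & $1$\\
\hline
\end{tabular}
\caption{The amount of advice needed for list update. The earlier bounds are those of~\cite{BKLL17} and the trivial encoding of the input.}
\label{tab:summary}
\end{table}

For $\eps$ much larger than $1/\ell$, we have not determined the coefficient of $\log(1/\eps)$. It lies between $1$ and $2$, and the factor $2$ comes from the term $\sqrt I$ in the proof of Lemma~\ref{lem:reorder}. We also do not know the best ratio for one bit of advice, and we do not expect $1.9$ to be that ratio.

Our results concern information and not running time. The algorithm of Theorem~\ref{thm:upper} solves an offline instance exactly, and that problem is NP-hard~\cite{Amb00}. The advice for Theorem~\ref{thm:onebit}, in contrast, is found by running two simple algorithms. Finally, by~\cite{Mik16}, the exact ratio below which linear advice becomes necessary is the optimal randomized competitive ratio, which this paper does not determine.

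\end{document}
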